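\documentclass[12pt]{amsart}
\usepackage{a4wide,enumerate,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\W}{{\mathbb W}}
\newcommand{\I}{{\mathbb I}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\diver}{\operatorname{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\title[Partial regularity for Navier--Stokes--Korteweg equations]{Partial regularity and eventual smoothness for \\ compressible Navier--Stokes--Korteweg equations}
\author{Claude}
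\date{Autonomous unpublished manuscript}


\begin{abstract}
A regularity theory of Leray and Caffarelli--Kohn--Nirenberg type is developed for the compressible Navier--Stokes--Korteweg equations in the three-dimensional torus, with viscosity $\nu\rho$ and capillarity $\kappa\rho^\alpha$, $-1\le\alpha\le0$. For all data with finite energy and finite Bresch--Desjardins entropy, a global weak solution is constructed that is smooth on a large open set. At every positive time, the complement of this set consists of vacuum points and a set of Hausdorff dimension at most one. Where the density is bounded and bounded away from zero, the singular set has finite one-dimensional parabolic Hausdorff measure. After a finite time, the vacuum disappears, and the solution is classical and converges exponentially fast to a constant state. The main difficulty is that the energy flux through vacuum regions cannot be estimated. It is overcome by showing that, if the dissipation is small, most spheres around a given point never meet the vacuum.
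\end{abstract}

\maketitle

\section{Introduction}

Korteweg's theory describes capillarity by a stress that depends on density gradients. It is used for liquid--vapor flows, thin liquid layers, and quantum fluids. For large data in three dimensions, the existence theory of the resulting equations produces weak solutions whose density may vanish and whose velocity is controlled only through weighted integrals. This paper asks how far such solutions are from being classical. For incompressible fluids, the classical answers to this question are due to Leray \cite{Ler34}, Scheffer \cite{Sch77}, and Caffarelli, Kohn, and Nirenberg \cite{CKN82}. We prove a counterpart of their results for capillary fluids with vacuum.

We consider the equations
\begin{align}
  &\pa_t\rho+\diver(\rho v)=0\quad\mbox{in }\Omega=\R^3/{\mathbb Z}^3,\ t>0,\label{1.mass}\\
  &\pa_t(\rho v)+\diver(\rho v\otimes v)+\na p(\rho)=\nu\diver(\rho{\mathbb D}v)+\diver\K\label{1.mom}
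\end{align}
for the density $\rho$ and velocity $v$, where ${\mathbb D}v=\frac12(\na v+\na v^T)$ and $p(\rho)=\rho^\gamma$. The Korteweg tensor \cite{DuSe85} is
\[
  \K=\Big(\diver(\rho k\na\rho)-\frac12(\rho k'+k)|\na\rho|^2\Big)\I-k\na\rho\otimes\na\rho,
  \qquad k(\rho)=\kappa\rho^\alpha .
\]
The exponent $\alpha=0$ corresponds to the diffuse-interface model and $\alpha=-1$ to the quantum Navier--Stokes system. We prescribe $(\rho,\rho v)(0)=(\rho^0,\rho^0v^0)$, where
\begin{equation}\label{1.ic}
  \rho^0\in L^\gamma(\Omega),\quad \sqrt{\rho^0},\,(\rho^0)^{\alpha/2+1}\in H^1(\Omega),\quad
  \sqrt{\rho^0}v^0\in L^2(\Omega),\quad \rho_*:=\int_\Omega\rho^0dx>0 .
\end{equation}

\subsection{State of the art}

The large-data theory rests on the Bresch--Desjardins (BD) entropy \cite{BDL03}. Global weak solutions were obtained for $\alpha=-1$ in \cite{AnSp17,LaVa18}, after the works \cite{Jue10,VaYu16}, and for $\alpha=0$ in \cite{AnSp22}. J\"ungel and Philipp \cite{JuPh26} recently covered all $\alpha\in[-1,0]$ under condition \eqref{1.ic}, and their paper is our starting point. These works give no regularity beyond the energy and entropy bounds.

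Strong solutions exist for short times or small data \cite{DaDe01}. For large data, global strong solutions were found when the capillarity is matched to the viscosity, so that the Korteweg term is removed by a change of velocity. In the present family, this requires $\alpha=-1$. We refer to \cite{HMZ26,GHL26} for $\kappa=\nu^2/4$ and $\gamma<8/3$, and to \cite{GHMZ26} for other viscosity laws. These results need regular initial data with positive density. For certain other power laws, smooth solutions can implode \cite{GuHu26}.

Exponential decay of weak solutions was shown in \cite{BGLV} in the presence of a drag force. For fluids without capillarity, vacuum is known to vanish in finite time in one dimension \cite{LLX08} and under spherical symmetry \cite{LeLi26}. For \eqref{1.mass}--\eqref{1.mom} with $-1<\alpha\le0$ and general large data, we are not aware of a published result showing that a global weak solution has even one point of smoothness.

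\subsection{Key ideas}

Apart from the pressure, the system is invariant under the Navier--Stokes scaling, with $v$ and $g=\na\log\rho$ playing the same role. The sum of the energy and the BD entropy satisfies a local inequality
\[
  \pa_tH+\diver\FF+c_0\DD\le0,\qquad
  \DD\ge\rho|\na v|^2+\kappa\rho^{\alpha+2}\big(|\na g|^2+|g|^4\big).
\]
One would like to combine it with a comparison with the linearized system, as in \cite{Lin98}. However, $\FF$ contains the term $\rho|v|^2v$, which is not controlled by $H$ and $\DD$. A small, fast droplet traveling along a thin channel of vacuum could carry energy into a ball at almost no cost in dissipation. Sobolev embeddings do not exclude such channels, since a line segment has zero capacity with respect to $\DD$.

We exclude them by using the equations. We truncate both density and velocity, and we measure the distance from a constant state by a quantity $X$ built from a negative Sobolev norm. Without using the local entropy inequality, we obtain
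\[
  X_{j+1}\le\tfrac12X_j+CY_j
\]
along a geometric sequence of scales. The error $Y_j$ is quadratic, and it charges each part of the dissipation essentially at one scale only (Lemma \ref{lem.sum}). Hence $\sum_jY_j$ is small at \emph{all} points of most concentric spheres, and the density cannot drift to zero there. On these spheres, the velocity is moreover bounded in $L^4$ (Lemma \ref{lem.spheres}). Testing the local inequality with a function whose gradient is supported on these spheres, we close the iteration.

The argument is carried out for a regularized system, uniformly in the regularization parameter. Several tools are borrowed. The functional $H$ is the two-velocity entropy of \cite{BDZ15}. A Galerkin scheme for the effective velocity was used in \cite{Jue10}. The truncations of velocity and density come from \cite{LaVa18,AnSp22}, and the use of an $L^4$ bound to justify energy identities goes back to \cite{Lio60}. Lemma \ref{lem.ineq} is a pointwise version, for $\alpha\in[-1,0]$, of the dissipation inequality of \cite{JuPh26}, obtained by the same technique \cite{JuMa06}.

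\subsection{Main result}

Weak solutions are defined in Section \ref{sec.def}; they are also weak solutions in the sense of \cite[Definition 1]{JuPh26}. For $z=(t,x)$, we write $Q_r(z)=(t-r^2,t+r^2)\times B_r(x)$. We denote by ${\mathcal H}^1_{\rm par}$ the one-dimensional Hausdorff measure for the parabolic distance $\max\{|x-x'|,|t-t'|^{1/2}\}$.

\begin{definition}[Regular points and vacuum points]
A point $(t,x)$ with $t>0$ is regular if $\rho$ is positive and $(\rho,v)$ is of class $C^\infty$ in a neighborhood of it. It is a vacuum point if $r^{-3}\int_{B_r(x)}\rho(t,y)dy\to0$ as $r\to0$. The open set of regular points is denoted by $\RR$, and $\RR_t=\{x:(t,x)\in\RR\}$.
\end{definition}

\begin{theorem}\label{thm.main}
Let $\alpha\in[-1,0]$, $\gamma>1$, $\nu>0$, $\kappa>0$, and let \eqref{1.ic} hold. Then \eqref{1.mass}--\eqref{1.mom} has a global weak solution with the following properties.
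\begin{enumerate}[\rm (i)]
\item For every $t>0$, the set of all $x$ such that $(t,x)$ is neither regular nor a vacuum point has Hausdorff dimension at most one. In particular, $\int_{\RR_t}\rho(t,x)dx=\rho_*$.
\item For almost every $t>0$, the function $\rho(t)$ is continuous and $\RR_t=\{\rho(t)>0\}$.
\item If $\rho$ and $1/\rho$ are essentially bounded in an open set ${\mathcal O}\subset(0,\infty)\times\Omega$, then ${\mathcal H}^1_{\rm par}({\mathcal O}\setminus\RR)<\infty$.
\item There exists $T^*<\infty$ such that $(T^*,\infty)\times\Omega\subset\RR$. Moreover, with $v_*=\rho_*^{-1}\int_\Omega\rho^0v^0dx$ and some $C,\lambda>0$,
\[
  \|\rho(t)-\rho_*\|_{H^1(\Omega)}+\|v(t)-v_*\|_{L^2(\Omega)}\le Ce^{-\lambda t}\quad\mbox{for }t>T^*.
\]
\end{enumerate}
\end{theorem}

No smallness, symmetry, drag force, or cold pressure is assumed, and $\rho^0$ may vanish on an open set. The existence part is proved anew, since we need approximate solutions that satisfy a local entropy inequality.

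\subsection{Organization of the paper}

Section \ref{sec.prep} contains the definitions and the entropy computation. The regularized system is solved in Section \ref{sec.ex}. Section \ref{sec.eps} is the core of the paper and proves the uniform regularity criterion. In Section \ref{sec.lim}, we remove the regularization and prove Theorem \ref{thm.main}. Section \ref{sec.rem} comments on the scope of the result.

\section{Preparations}\label{sec.prep}

\subsection{Definitions}\label{sec.def}

We write $(\na v)_{ij}=\pa_jv_i$, take the divergence of matrices row by row, and set $\Omega_T=(0,T)\times\Omega$. For $\sigma\in[0,1]$, let
\begin{gather*}
  c=\nu/2,\quad s=\alpha+2,\quad \ell=\log\rho,\quad g=\na\ell,\quad w=v+cg,\quad h=\rho^\gamma/(\gamma-1),\\
  a=\kappa\rho^s+\sigma\rho,\quad \dot a=\rho a'(\rho),\quad \omega=a+\rho^\gamma .
\end{gather*}
The Korteweg tensor with capillarity $k(\rho)+\sigma/\rho$ equals
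\[
  \K_\sigma=\big(a\diver g+\tfrac12(a+\dot a)|g|^2\big)\I-a\,g\otimes g .
\]
The regularized system, which reduces to \eqref{1.mass}--\eqref{1.mom} for $\sigma=0$, reads
\begin{equation}\label{2.sys}
\begin{gathered}
  \pa_t\rho+\diver(\rho v)=0,\qquad \pa_t(\rho v)+\diver(\rho v\otimes v)=\diver\Sigma+f,\\
  \Sigma=\nu\rho{\mathbb D}v+\K_\sigma+\sigma a\na w,\qquad f=-\na p-\sigma\omega|w|^2w .
\end{gathered}
\end{equation}
The entropy and dissipation densities are
\begin{gather*}
  H=H_0+h,\qquad H_0=\tfrac12\rho|w|^2+\tfrac12(c^2\rho+a)|g|^2\ge\tfrac14\rho|v|^2,\\
  \DD=\rho|\na v|^2+a\big(|\na g|^2+|g|^4\big)+\sigma a|\na w|^2+\sigma\omega|w|^4 .
\end{gather*}

\begin{definition}[Weak solution]
Let $0\le\rho\in C([0,\infty);L^1(\Omega))$ with $\sqrt\rho\in L^\infty(0,\infty;H^1(\Omega))$, and let $v$ be defined on $\{\rho>0\}$. The pair $(\rho,v)$ is admissible if $\chi(\rho)v,\chi(\rho)g\in L^1(0,T;W^{1,1}(\Omega))$ for all $\chi\in C_0^\infty(0,\infty)$ and $T>0$, and if
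\begin{equation}\label{2.N}
  {\mathcal N}:=\operatorname*{ess\,sup}_{t>0}\int_\Omega Hdx+\int_0^\infty\!\!\int_\Omega(\DD+\rho^\gamma|g|^2)dxdt<\infty .
\end{equation}
It is a weak solution if, in addition, \eqref{2.sys} holds in the sense of distributions, $\rho v\in C([0,\infty);H^{-3}(\Omega))$, and the initial data are attained.
\end{definition}

Here $g=2\na\sqrt\rho/\sqrt\rho$. The gradient $\na v$ is determined on $\{\rho>0\}$ by $\na(\chi(\rho)v)=\chi(\rho)\na v+v\otimes\na\chi(\rho)$, and $\na g$ is determined in the same way. Products containing $v$ or $g$ are set to zero on $\{\rho=0\}$.

We fix cutoff functions $\chi_j\in C_0^\infty(0,\infty)$ with $0\le\chi_j\le1$, $\chi_j=1$ on $[1/j,j]$, and $|y\chi_j'(y)|\le C$. Inserting them and letting $j\to\infty$, we find that $\na(\rho v)=\rho\na v+\rho v\otimes g$. In the same way, and by the Sobolev inequality, the following norms are bounded in terms of ${\mathcal N}$ and $T$:
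\begin{equation}\label{2.bounds}
\begin{gathered}
  \rho v\in L^2(0,T;W^{1,1}(\Omega)),\qquad \rho^{s/2}\in L^\infty(0,T;H^1(\Omega))\cap L^2(0,T;H^2(\Omega)),\\
  \rho,\,a\in L^\infty(0,T;L^3(\Omega)),\qquad \rho^\gamma\in L^{5/3}(\Omega_T).
\end{gathered}
\end{equation}
For $\sigma=0$, we recover the formulation of \cite{JuPh26} with ${\mathbb T}_\nu=\sqrt{\nu\rho}\na v$.

\subsection{An auxiliary inequality}

\begin{lemma}\label{lem.ineq}
Let $\rho$ be smooth and positive, and let ${\mathcal J}=a(\na g\,g-g\diver g+\frac14|g|^2g)$. Then $P:=\K_\sigma:\na g+\diver{\mathcal J}$ depends only on $(\rho,g,\na g)$, and $P\ge C_0a(|\na g|^2+|g|^4)$ for some absolute constant $C_0>0$.
\end{lemma}

\begin{proof}
Both sides are linear in $a$, so it suffices to consider $a=\rho^s$ with $1\le s\le2$. The third derivatives of $\rho$ cancel in $\diver{\mathcal J}$, and
\begin{align*}
  \rho^{-s}P&=|\na g|^2+\frac{3-2s}{4}|g|^2\diver g+\frac{2s-1}{2}g\cdot\na g\,g+\frac s4|g|^4\\
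  &=\Big|\na g+\frac{3-2s}{8}|g|^2\I+\frac{2s-1}{4}g\otimes g\Big|^2+\frac{5+12(s-1)(2-s)}{64}|g|^4 .
\end{align*}
The last coefficient is at least $5/64$, which proves the claim.
\end{proof}

\subsection{The entropy computation}\label{sec.ent}

Let $\rho>0$ and $v$ be a smooth solution of \eqref{2.sys}. The gradient of the mass equation is
\begin{equation}\label{2.g}
  \pa_t(\rho g)+\diver(\rho g\otimes v)=-\diver(\rho\na v^T).
\end{equation}
Therefore, the momentum equation is equivalent to
\begin{equation}\label{2.w}
  \pa_t(\rho w)+\diver(\rho w\otimes v)=\diver\W+f,\qquad \W=c\rho\na v+\K_\sigma+\sigma a\na w .
\end{equation}
We multiply \eqref{2.w} by $w$ and \eqref{2.g} by $(c^2+a/\rho)g$ and add the results:
\[
  \pa_tH_0+\diver\big(H_0v-\W^Tw+(c^2\rho+a)\na v\,g\big)
  +c\rho|\na v|^2+c\K_\sigma:\na g+\sigma a|\na w|^2=f\cdot w+I,
\]
where
\begin{align*}
  I&=\na v:\big[-\K_\sigma+a\na g+(\dot a-a)(g\otimes g-\tfrac12|g|^2\I)\big]\\
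  &=\na v^T:\na(ag)-\diver v\,\diver(ag)=\diver(a\na v\,g-ag\diver v).
\end{align*}
With $\FF_0=c^2\rho\na v\,g+ag\diver v-\W^Tw-c{\mathcal J}$, this becomes
\begin{equation}\label{2.H0}
  \pa_tH_0+\diver(H_0v+\FF_0)+c\rho|\na v|^2+cP+\sigma a|\na w|^2=f\cdot w .
\end{equation}
Furthermore,
\begin{equation}\label{2.h}
  \pa_th+\diver((h+p)v)=v\cdot\na p,
\end{equation}
and $f\cdot w+v\cdot\na p=-\sigma\omega|w|^4-c\gamma\rho^\gamma|g|^2$. By Lemma \ref{lem.ineq}, there is $c_0=c_0(\nu)>0$ such that
\begin{equation}\label{2.lei}
  \pa_tH+\diver\FF+c_0(\DD+\rho^\gamma|g|^2)\le0,\qquad \FF=(H+p)v+\FF_0 .
\end{equation}
Note that the momentum equation entered only through its scalar product with $w$.

\section{Construction of weak solutions with $\sigma>0$}\label{sec.ex}

\subsection{Compactness}

Let $V_n$ be the space of vector-valued trigonometric polynomials of degree at most $n$.

\begin{lemma}\label{lem.comp}
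Let $(\rho_n,v_n)$ be admissible pairs with parameters $\sigma_n\to\sigma$ and bounded ${\mathcal N}$. Assume that they solve the mass equation, and the momentum equation for test functions in $V_n$. Then there exist a subsequence and an admissible pair $(\rho,v)$, solving the mass equation, such that for all $T>0$ and $\chi\in C_0^\infty(0,\infty)$,
\begin{align*}
  (\rho_n,\rho_nv_n)&\to(\rho,\rho v)&&\mbox{in }C([0,T];L^1(\Omega)\times H^{-3}(\Omega))\mbox{ and a.e.},\\
  (v_n,g_n)&\to(v,g)&&\mbox{a.e. in }\{\rho>0\},\\
  \chi(\rho_n)&\to\chi(\rho)&&\mbox{in }L^2(0,T;H^1(\Omega)),\\
  \chi(\rho_n)\na(v_n,g_n)&\rightharpoonup\chi(\rho)\na(v,g)&&\mbox{in }L^2(\Omega_T).
\end{align*}
\end{lemma}

\begin{proof}
Since $\na\rho_n$ and $\rho_nv_n$ are bounded in $L^\infty(0,T;L^{3/2}(\Omega))$, the Aubin--Lions lemma gives the convergence of $\rho_n$. The terms $\rho_nv_n\otimes v_n$, $\Sigma_n$, and $f_n$ are bounded in $L^{4/3}(0,T;L^1(\Omega))$. Thus every Fourier coefficient of $\rho_nv_n$ is equicontinuous in time. By \eqref{2.bounds}, a subsequence of $\rho_nv_n$ converges in $C([0,T];H^{-3}(\Omega))$ and in $L^1(\Omega_T)$. The limit vanishes on $\{\rho=0\}$ by Fatou's lemma, which defines $v$.

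The sequence $\chi(\rho_n)$ is bounded in $L^2(0,T;H^2(\Omega))$, hence convergent in $L^2(0,T;H^1(\Omega))$. This gives the convergence of $g_n$. The products $(v_n,g_n)\otimes\na\chi(\rho_n)$ are bounded in $L^{4/3}(\Omega_T)$ and converge a.e., which identifies the weak limits of the gradients. Finally, \eqref{2.N} follows from lower semicontinuity, first with the factor $\chi_j(\rho)$ and then by monotone convergence.
\end{proof}

\subsection{Faedo--Galerkin approximation}

\begin{proposition}\label{prop.ex}
Let $\sigma>0$, let $\rho(0)$ be smooth and positive, and let $w(0)$ be a trigonometric polynomial. Then \eqref{2.sys} has a global weak solution with ${\mathcal N}\le C(\nu)\int_\Omega H(0)dx$.
\end{proposition}

\begin{proof}
The mass equation can be written as $\pa_t\rho+\diver(\rho w)=c\Delta\rho$. For given $w\in C([0,T];V_n)$, it has a unique positive solution, which is smooth in space. We seek $w_n$ with values in $V_n$ such that \eqref{2.w} holds for test functions in $V_n$. The fixed-point argument of \cite[Chap.~7]{Fei04} gives a local solution. Since $w_n$ is an admissible test function, the integral of \eqref{2.lei} over $\Omega$ holds, and this bounds ${\mathcal N}$.

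Densities with a given positive mass and with $\|\sqrt\rho\|_{H^1}\le C$ form a compact subset of $L^1(\Omega)$. Moreover, a nonzero element of $V_n$ is nonzero a.e. Hence $\int_\Omega\rho_n|w_n|^2dx\ge C_n^{-1}\|w_n\|_{L^\infty}^2$, and the solution is global.

We apply Lemma \ref{lem.comp}. Because $\sigma\rho\le a\le\omega$, we have
\[
  \rho|v|^2+|\Sigma|\le C_\sigma a^{1/2}\DD^{1/2},\qquad \sigma\omega|w|^3\le\omega^{1/4}\DD^{3/4}.
\]
By \eqref{2.bounds}, the contribution of the set $\{\rho_n<1/j\}\cup\{\rho_n>j\}$ to these terms and to $p(\rho_n)$ is small in $L^1(\Omega_T)$ for large $j$, uniformly in $n$. After multiplication by $\chi_j(\rho_n)$, all these terms converge weakly by Lemma \ref{lem.comp} and the $L^4$ bounds for $w_n$ and $g_n$. Thus the limit solves \eqref{2.sys}.
\end{proof}

\subsection{Renormalization and local entropy inequality}

Let $(\rho,v)$ be a weak solution with $\sigma>0$. Equations \eqref{2.g} and \eqref{2.w} hold in the sense of distributions. Thus both $\bu=v$ and $\bu=(w,g)$ solve an equation of the form
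\[
  \pa_t(\rho\bu)+\diver(\rho\bu\otimes v)=\diver{\mathbf S}+{\mathbf f}.
\]

\begin{lemma}\label{lem.chain}
Let $G(\rho,\bu)$ be smooth and vanish for $\rho$ outside a compact set $J\subset(0,\infty)$. Assume that $G$ is either compactly supported or a polynomial of degree at most two in $\bu$. Then $\rho G\in C([0,\infty);L^1(\Omega))$ and
\begin{equation}\label{3.chain}
  \pa_t(\rho G)+\diver(\rho Gv)=-\rho^2G_\rho\diver v+\diver({\mathbf S}^TG_\bu)-{\mathbf S}:\na G_\bu+{\mathbf f}\cdot G_\bu .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{2.bounds}, $\rho\in W^{1,1}(\Omega_T)$. On sets where $\rho$ stays in a compact subset of $(0,\infty)$, we have $v,g\in L^4$ and $\na v,\na g\in L^2$. Let $\chi\in C_0^\infty(0,\infty)$ equal one near $J$. Then $\pa_t\chi(\rho)\in L^2$ and $\na\chi(\rho)\in L^4$. On all of $\Omega_T$, we have $\rho\bu\in L^2$, ${\mathbf A}:={\mathbf S}-\rho\bu\otimes v\in L^{4/3}$, and ${\mathbf f}\in L^1$. We may therefore multiply the equation by $\chi(\rho)$. The function ${\mathbf y}=\chi(\rho)\rho\bu$ belongs to $L^2(0,T;H^1(\Omega))\cap L^4(\Omega_T)$ and solves
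\[
  \pa_t{\mathbf y}=\diver(\chi{\mathbf A})-{\mathbf A}\na\chi+\chi{\mathbf f}+\rho\bu\,\pa_t\chi\ \in\ L^2(0,T;H^{-1}(\Omega))+L^{4/3}(\Omega_T).
\]
These two spaces are in duality, so ${\mathbf y}\in C([0,T];L^2(\Omega))$.

Write $\rho G=\widetilde G(\widetilde\rho,{\mathbf y})$, where $\widetilde G(\varrho,{\mathbf y})=\varrho\,G(\varrho,{\mathbf y}/\varrho)$ and $\widetilde\rho$ is a smooth monotone truncation of $\rho$ that equals $\rho$ near $J$. Apply the chain rule with ${\mathbf y}$ replaced by its spatial mollification. As the mollification is removed, $\widetilde G_{\mathbf y}$ converges in $L^2(0,T;H^1(\Omega))\cap L^4(\Omega_T)$ and $\widetilde G_\varrho$ converges in $L^2(\Omega_T)$. Hence the chain rule holds for ${\mathbf y}$, and it gives \eqref{3.chain}.
\end{proof}

In particular, $v(t)$ is defined on $\{\rho(t)>0\}$ for every $t$, and $\int_\Omega\rho|v|^2(t)dx\le4{\mathcal N}$ for every $t$.

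\begin{lemma}\label{lem.lei}
For $\sigma>0$, we have $\FF\in L^1(\Omega_T)$, and \eqref{2.lei} holds in the sense of distributions.
\end{lemma}

\begin{proof}
We use \eqref{3.chain} with $\bu=(w,g)$ and $G=\chi_j(\rho)H_0/\rho$, and we repeat the computation of Section \ref{sec.ent}. The divergence identities for $I$ and ${\mathcal J}$ remain valid after multiplication by $\chi_j(\rho)$. Indeed, they then involve only truncations of $v$ and $g$, which lie in $H^1(\Omega)$ for a.e.\ $t$. We obtain \eqref{2.H0} with $H_0$, $\FF_0$, and the remaining terms multiplied by $\chi_j(\rho)$, and with the additional right-hand side
\[
  \rho\chi_j'(\rho)\big(g\cdot\FF_0-H_0\diver v\big).
\]
Since $\sigma\rho\le a\le\omega$, we have $|g||\FF_0|+H_0|\na v|\le C_\sigma\DD$ and $|\FF_0|+H_0|v|\le C_\sigma a^{1/4}\DD^{3/4}$. Also $\rho^\gamma(|w|^2+|g|^2)$ is integrable, and therefore so are $f\cdot w$, $v\cdot\na p$, and $pv$. Dominated convergence gives \eqref{2.H0}.

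Next, let $h_j''=\chi_jh''$ and $h_j(0)=h_j'(0)=0$. Since $\rho\in W^{1,1}(\Omega_T)$, we have $\pa_th_j(\rho)+\diver(\rho h_j'(\rho)v)=\chi_j(\rho)v\cdot\na p$. The limit $j\to\infty$ gives \eqref{2.h}, and \eqref{2.lei} follows.
\end{proof}

\section{From small dissipation to H\"older continuity}\label{sec.eps}

In this section, $(\rho,v)$ is a weak solution with $0<\sigma\le1$, regarded as a periodic function on $\R^3$. We fix $L\ge0$. Constants depend only on $L$, $\alpha$, $\gamma$, $\nu$, $\kappa$, and never on $\sigma$. Statements at a fixed time that involve derivatives refer to times outside a single null set, which does not depend on the cylinder under consideration.

\subsection{Scaled quantities}

Let $0<r\le1$ and $z_0=(t_0,x_0)$ with $t_0>9r^2$. \emph{Rescaling at $(z_0,r)$} means replacing $(\rho,v)$ by $(\rho,rv)(t_0+r^2t,x_0+rx)$. This multiplies $g$ by $r$ and $\DD$ by $r^4$. Relations \eqref{2.sys}, \eqref{2.lei}, and \eqref{3.chain} are preserved, except that $p$, $h$, and the term $\rho^\gamma|g|^2$ acquire the factor $r^2$. From now on we work in the rescaled variables, and $B_\tau$, $Q_\tau$ are centered at the origin.

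Given a reference value $\bar\ell$ with $|\bar\ell|\le L+2$, we set $\bar\rho=e^{\bar\ell}$ and
\[
  U=(\ell-\bar\ell,v),\qquad \widetilde U=U1_{\{|U|\le1\}},\qquad q=\min\{1,|U|^2+|g|^2\},\qquad \Theta=\DD^{1/4}.
\]
On $\{\rho=0\}$, we put $|U|=\infty$, $\widetilde U=0$, and $q=1$. On the set $O=\{|\ell|<L+5\}$,
\begin{equation}\label{4.pt}
\begin{gathered}
  |g|\le C\Theta,\qquad |\na v|+|\na g|+|\Sigma|\le C\Theta^2,\\
  |f|\le C(\Theta+\Theta^3),\qquad |f|\le C(|v|^3+|g|^3+r^2|g|).
\end{gathered}
\end{equation}
Let $\|\cdot\|_{-k}$ be the norm of the dual of $H_0^k(B_1)$. We introduce
\begin{gather*}
  X=\int_{-1}^1\|\widetilde U(t)\|_{-6}dt+\int_{Q_1}q,\qquad D=\int_{Q_3}\DD,\qquad Z=X+D+r,\\
  d(t)=\int_{B_1}\DD(t)dx,\qquad \mu=\sup_{|t|<1}\int_{B_{3/4}}\min\{1,|U(t)|^2\}dx .
\end{gather*}
The same quantities after a further rescaling at $(z,\tau)$, with reference value $\bar\ell'$, are denoted by $X(z,\tau,\bar\ell')$, $D(z,\tau)$, and $Z(z,\tau,\bar\ell')$. In the last one, $r$ becomes $r\tau$. Since $|\widetilde U|\le q^{1/2}$,
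\begin{equation}\label{4.sub}
  X(z,\tfrac14,\bar\ell)\le C\Big(\int_{Q_{1/4}(z)}q\Big)^{1/2}\quad\mbox{for }z\in Q_{1/2}.
\end{equation}
The goal of this section is the following criterion.

\begin{proposition}\label{prop.eps}
There exists $\eps_0=\eps_0(L)>0$ with the following property. Let $|\bar\ell|\le L$, $r\le\eps_0$, $D\le\eps_0$, and $\int_{B_1}\min\{1,|U(t_1)|^2\}dx\le\eps_0$ for one time $t_1\in(-1,1)$. Then $|\ell-\bar\ell|\le1$ in $Q_{1/4}$. Moreover, the H\"older norm of $\ell$ in $Q_{1/4}$, with exponent $1/2$ for the parabolic distance, and the norm of $(v,g)$ in $L^6(Q_{1/8})$ are bounded by $C$.
\end{proposition}

\subsection{Summation over scales}

Let $\eta$ be a radial mollifier supported in $B_1$, let $E$ be the fundamental solution of the Laplacian, and set $\Xi=\na(E-\eta*E)$. By Newton's theorem, $\Xi$ is an integrable function supported in $B_1$. It satisfies $|\widehat\Xi(\xi)|\le C\min\{|\xi|,|\xi|^{-1}\}$. With $\eta_\tau=\tau^{-3}\eta(\cdot/\tau)$ and $\Xi_\tau=\tau^{-3}\Xi(\cdot/\tau)$, we have
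\begin{equation}\label{4.Xi}
  u-\eta_\tau*u=\tau\,\Xi_\tau*\na u,
\end{equation}
where all convolutions are in space. We define $d_\tau(t,x)=\tau\int_{B_\tau(x)}\DD(t)$ and
\[
  y_\tau=\frac{\min\{1,d_{2\tau}\}^2}{\tau^4}+\frac{\Theta^3}{\tau}1_{\{\tau\Theta>1\}}
  +\Theta^41_{\{1\le\tau|v|\le2\}}+\big|\Xi_{\tau/2}*(1_O\na(v,g))\big|^2 .
\]
This function scales like $\DD$. The error term of our iteration is
\[
  Y(z,\tau)=\frac1\tau\int_{Q_\tau(z)}y_\tau+(r\tau)^2,\qquad Y:=Y(0,1)\le C(D+r^2).
\]

\begin{lemma}\label{lem.sum}
Let $0<\theta\le1/12$ and $\tau_j=\theta^j/4$. Then
\[
  \sum_{j\ge0}\int_{B_1}y_{\tau_j}(t)dx\le C\int_{B_2}\DD(t)dx .
\]
\end{lemma}

\begin{proof}
The second term of $y_{\tau_j}$ sums to at most $C\Theta^4$, being a geometric series. The third terms have disjoint supports. For the fourth term, we use Plancherel's theorem and $\sum_j|\widehat\Xi(\tau_j\xi/2)|^2\le C$.

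For the first term, fix $0<\lambda<1$ and let $A_j=\{x\in B_1:d_{2\tau_j}(t,x)>\lambda\}$. Only finitely many $A_j$ are nonempty. Among the balls $B_{2\tau_j}(x)$ with $x\in A_j$, select a maximal disjoint family, taking smaller radii first. Each $x\in A_j$ lies within distance $4\tau_j$ of the center of a selected ball whose radius $2\tau_i$ is at most $2\tau_j$. Hence
\[
  \sum_j\frac{|A_j|}{\tau_j^4}\le C\sum_{\rm selected}\ \sum_{j\le i}\frac1{\tau_j}
  \le C\sum_{\rm selected}\frac1{\tau_i}\le\frac C\lambda\int_{B_2}\DD(t)dx .
\]
We multiply by $2\lambda$ and integrate over $\lambda\in(0,1)$.
\end{proof}

\subsection{Truncated equations}

\begin{lemma}\label{lem.mu}
If $D\le1$, then for every $t_1\in(-1,1)$,
\[
  \mu\le C\int_{B_1}\min\{1,|U(t_1)|^2\}dx+CD^{1/4}.
\]
In particular, $\mu\le CZ^{1/4}$ if $Z\le1$.
\end{lemma}

\begin{proof}
Let $\Psi\in C^\infty(\R^4)$ be comparable to $\min\{1,|y|^2\}$ and equal to one for $|y|\ge1$. We apply \eqref{3.chain} with $\bu=v$ and $\rho G=\Psi(U)-1$. By \eqref{4.pt}, the term $\diver(\rho Gv)$ is a function bounded by $C(\Theta+\Theta^2)$. Let $\phi\in C_0^\infty(B_1)$ be nonnegative and equal to one on $B_{3/4}$. Then $|\frac{d}{dt}\int\Psi(U)\phi\,dx|\le C\int_{B_1}(\Theta+\Theta^4)dx$, and we integrate in time.
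\end{proof}

Let $\zeta=\zeta_1(\ell-\bar\ell)\zeta_2(v)$, where $\zeta_1$ and $\zeta_2$ are smooth, equal to one on the closed unit ball, and zero outside the ball of radius two. We set
\[
  F=(R,M)=\zeta\,(\rho-\bar\rho,\rho v),\qquad X^*=\sup_{|t|<1}\|F(t)\|_{-9}.
\]
Then $F$ is a bounded Lipschitz function of $U$, and
\begin{equation}\label{4.F}
  |F-\bar\rho\widetilde U|\le Cq,\qquad |F-\bar\rho U|\le C|U|^2 .
\end{equation}
With $\bar b=a(\bar\rho)/\bar\rho$, $\nu_1=c+\sigma\bar b$, and $b_1=(1+\sigma c)\bar b$, the linearized operator is
\[
  {\mathcal L}(R,M)=\big(-\diver M,\ \nu_1\Delta M+c\na\diver M+b_1\na\Delta R\big).
\]

\begin{lemma}\label{lem.lin}
We have $\pa_tF={\mathcal L}F+\sum_{|\beta|\le3}\pa_x^\beta E_\beta$, where $|E_\beta|\le C\EE$ and
\[
  \EE=q+\Theta^31_{\{\Theta>1\}}+\Theta^41_{\{1\le|v|\le2\}}+r^2 .
\]
\end{lemma}

\begin{proof}
Let $\Gamma=\{|\ell-\bar\ell|\le1,\ |v|\le1\}$. Outside $\Gamma$, we have $q=1$ and hence $1+\Theta^3\le C\EE$. On the support of $\zeta$, we have $|v|^2+|g|^2+|g|^3+|f|\le C\EE$ by \eqref{4.pt}.

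We apply \eqref{3.chain} with $\bu=v$ and $G=F/\rho$. The flux $\rho Gv$ is bounded by $Cq$. The derivative $G_{vv}$ vanishes unless $1\le|v|\le2$, and $G_{v\rho}$ vanishes on $\Gamma$. Thus $|\Sigma:\na G_v|\le C\EE$, and
\[
  \pa_tR=-\bar\rho\,1_\Gamma\diver v+O(\EE)+\diver O(\EE),\qquad
  \pa_tM=\diver(1_\Gamma\Sigma)+O(\EE)+\diver O(\EE).
\]
Let $b(\rho)$ be one of the coefficients $1$, $\rho$, $a$, and let $B(\rho)=\int_{\bar\rho}^\rho b(y)dy/y$. The product rule, applied separately on $\Gamma$ and on its complement, gives
\begin{align*}
  1_\Gamma b\na v&=\na(b\zeta v)+O(\EE),& b\zeta v&=\bar\rho^{-1}b(\bar\rho)M+O(q),\\
  1_\Gamma b\na g&=\na(b\zeta g)+O(\EE),& b\zeta g&=\na(\zeta B)+O(\EE),
\end{align*}
and $\zeta B=\bar\rho^{-1}b(\bar\rho)R+O(q)$. Finally,
\[
  1_\Gamma\Sigma=1_\Gamma\big(\nu\rho{\mathbb D}v+a\diver g\,\I+\sigma a(\na v+c\na g)\big)+O(\EE).
\]
Inserting the previous relations finishes the proof.
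\end{proof}

At times when the dissipation is small, there is no vacuum and the truncation is harmless.

\begin{lemma}\label{lem.light}
There exists $\delta\in(0,1)$ such that, if $\mu\le\delta$ and $d(t)\le\delta$, then $|\ell(t)-\bar\ell|\le1$ in $B_1$, $\|U(t)\|_{H^1(B_1)}\le1$, and for every $\eps>0$,
\begin{align}
  \|U(t)\|_{-9}&\le C(X^*+d(t)),\label{4.l1}\\
  \|(U,g)(t)\|_{L^2(B_1)}&\le\eps\,d(t)^{1/2}+C_\eps(X^*+d(t)).\label{4.l2}
\end{align}
\end{lemma}

\begin{proof}
The truncation of $\ell-\bar\ell$ at the levels $\pm2$ is a Lipschitz function of $\sqrt\rho$, and its gradient is bounded by $C\Theta$. By Morrey's inequality, its oscillation in $B_1$ is at most $C\delta^{1/4}$. Since $|U|\le C\delta^{1/2}$ on half of $B_{3/4}$, we obtain $|\ell-\bar\ell|\le C\delta^{1/4}$ in $B_1$. Then $\|\na(v,g)\|_{L^2(B_1)}\le Cd^{1/2}$, and Poincar\'e's inequality yields $\|U\|_{H^1(B_1)}\le C\delta^{1/4}$.

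Ehrling's lemma for $(\ell-\bar\ell,v)\in H^2\times H^1$ and \eqref{4.F} give
\[
  \|(U,g)\|_{L^2}\le\eps d^{1/2}+C_\eps\|U\|_{-9},\qquad \|U\|_{-9}\le C(X^*+\|U\|_{L^2}^2).
\]
We first take $\eps=1$ and absorb the quadratic term, using that $\delta$ is small. This gives $\|U\|_{L^2}\le C(X^*+d^{1/2})$. As $X^*\le C$, estimates \eqref{4.l1} and \eqref{4.l2} follow.
\end{proof}

\subsection{Decay of the excess}

\begin{lemma}\label{lem.X}
There exist $\theta\in(0,1/12]$ and $\eps_1>0$ such that the following holds. If $Z\le\eps_1$, then $\mu\le\delta$, $X^*\le C(X+Y)$, and there is $\bar\ell'$ with
\[
  |\bar\ell'-\bar\ell|\le C(X+Y),\qquad X(0,\theta,\bar\ell')\le\tfrac12\theta^{1/2}X+CY .
\]
\end{lemma}

\begin{proof}
In this proof, $C$ is independent of $\theta$.

\emph{Step 1: Bounds uniform in time.} Lemma \ref{lem.mu} gives $\mu\le\delta$ for small $\eps_1$. Since $\int_{Q_1}\EE\le C(X+Y)$, it follows from \eqref{4.F} and Lemma \ref{lem.lin} that
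\begin{equation}\label{4.Ft}
  \int_{-1}^1\big(\|F\|_{-6}+\|\pa_tF\|_{-9}\big)dt\le C(X+Y).
\end{equation}
Hence $X^*\le C(X+Y)$.

\emph{Step 2: The error is quadratic.} We claim that
\begin{equation}\label{4.q}
  \int_{B_{1/2}}q(t)dx\le C(X^*)^2+C\int_{B_1}y_1(t)dx .
\end{equation}
Note that $d_2(t,x)\ge d(t)$ for $x\in B_1$. If $d(t)>\delta$, then $y_1\ge\delta^2$ in $B_1$ and the claim is clear. Otherwise Lemma \ref{lem.light} applies, and $\{t\}\times B_1\subset O$. In $B_{1/2}$, we have $|\eta_{1/2}*(v,g)|\le C\|U\|_{-9}$, while $|(v,g)-\eta_{1/2}*(v,g)|^2\le y_1$ by \eqref{4.Xi}. Poincar\'e's inequality bounds $\|\ell-\bar\ell\|_{L^2(B_{1/2})}$ by $C(\|g\|_{L^2(B_{1/2})}+\|U\|_{-9})$. Now \eqref{4.l1} and $d(t)^2\le y_1$ prove \eqref{4.q}. Consequently,
\[
  e:=\int_{Q_{1/2}}\EE\le C(X^2+Y).
\]

\emph{Step 3: Comparison with the linear system.} Let $F_1$ solve
\[
  \pa_tF_1={\mathcal L}F_1+\sum_{|\beta|\le3}\pa_x^\beta(1_{Q_{1/2}}E_\beta)\quad\mbox{in }(-\tfrac14,\tfrac14)\times\R^3,\qquad F_1(-\tfrac14)=0 .
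\]
For the homogeneous system, the quantity $(1+b_1|\xi|^2)|\widehat R|^2+|\widehat M|^2$ grows at most like $e^{Ct}$. Duhamel's formula gives $|\widehat F_1(t,\xi)|\le C(1+|\xi|)^4e$, and thus $\sup_t\|F_1(t)\|_{-6}\le Ce$.

The difference $F_2=F-F_1=(R_2,M_2)$ solves $\pa_tF_2={\mathcal L}F_2$ in $Q_{1/2}$. Each of its components is annihilated by
\[
  (\pa_t-\nu_1\Delta)\big(\pa_t^2-(\nu_1+c)\pa_t\Delta+b_1\Delta^2\big).
\]
This is a product of three heat operators $\pa_t-\lambda\Delta$, with $\lambda$ in a fixed compact subset of $\{\operatorname{Re}\lambda>0\}$. Its fundamental solution is smooth away from the origin, with uniform bounds. The resulting interior estimate and \eqref{4.Ft} give
\[
  \|F_2\|_{C^1(Q_{1/4})}\le C\int_{-1/4}^{1/4}\|F_2\|_{-6}dt\le C(X+Y).
\]

\emph{Step 4: Change of scale.} Let $\bar\ell'=\bar\ell+R_2(0,0)/\bar\rho$. Then $|\bar\ell'-\bar\ell|\le C(X+Y)\le1/2$. Let $\widetilde U'$ and $q'$ be the functions $\widetilde U$ and $q$ at scale $\theta$ with reference value $\bar\ell'$, written in the present coordinates, and let $\Pi(R,M)=(R,\theta M)$. Then $q'\le2q+2|\bar\ell'-\bar\ell|^2$. Distinguishing the cases $|U|\le1/2$ and $|U|>1/2$, we infer from \eqref{4.F} that
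\[
  \bar\rho\widetilde U'=\big(R_2-R_2(0,0),\theta M_2\big)+\Pi F_1+O(q).
\]
The first term on the right is bounded by $C\theta(X+Y)$ in $Q_\theta$. Therefore,
\[
  X(0,\theta,\bar\ell')\le C\theta(X+Y)+C_\theta(X^2+Y).
\]
We choose $\theta$ with $C\theta\le\frac14\theta^{1/2}$, and then $\eps_1$ with $C_\theta\eps_1\le\frac14\theta^{1/2}$.
\end{proof}

From now on $\theta$ is fixed and $\tau_j=\theta^j/4$. We denote by $\MM(t,\cdot)$ the Hardy--Littlewood maximal function in space of $\Theta^2(t)1_{B_1}$, so that $\int\MM(t)^2dx\le Cd(t)$.

\subsection{Spheres that avoid the vacuum}

\begin{lemma}\label{lem.spheres}
Let $|\bar\ell|\le L+1$ and let $Z$ be sufficiently small. Then there is a set ${\mathcal G}\subset(\frac14,\frac12)$ with $|{\mathcal G}|\ge\frac18$ such that, with $A=\{x:|x|\in{\mathcal G}\}$ and for a.e.\ $t\in(-\frac14,\frac14)$,
\[
  |\ell(t)-\bar\ell|\le2\quad\mbox{a.e. in }A,\qquad \int_A|v(t)|^4dx\le C\Big(1+\int_{B_2}\DD(t)dx\Big).
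\]
\end{lemma}

\begin{proof}
\emph{Step 1: Choice of the radii.} Let $S(\varrho,\tau)=(-1,1)\times\{x:||x|-\varrho|<\tau\}$. By Fubini's theorem and Lemma \ref{lem.sum},
\[
  \int_{1/4}^{1/2}\sum_j\frac1{\tau_j}\int_{S(\varrho,\tau_j)}y_{\tau_j}\,d\varrho\le2\sum_j\int_{Q_1}y_{\tau_j}\le CD .
\]
The function $\varrho\mapsto\sup_j\tau_j^{-1}\int_{S(\varrho,3\tau_j)}\DD$ is dominated by the one-dimensional maximal function of a measure of mass $D$. By Chebyshev's inequality and the weak maximal inequality, there is a set ${\mathcal G}$ with $|{\mathcal G}|\ge\frac18$ such that
\[
  \sum_jY(z,\tau_j)+\sup_jD(z,\tau_j)\le CZ\quad\mbox{for all }z\in(-\tfrac14,\tfrac14)\times A .
\]

\emph{Step 2: The density does not drift.} Fix such a point $z=(t,x)$ and set $\bar\ell_0=\bar\ell$. By \eqref{4.sub}, $X_0:=X(z,\tau_0,\bar\ell_0)\le CZ^{1/2}$. Lemma \ref{lem.X} produces successively values $\bar\ell_j$ such that $X_j=X(z,\tau_j,\bar\ell_j)$ satisfies
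\[
  X_{j+1}\le\tfrac12X_j+CY(z,\tau_j),\qquad |\bar\ell_{j+1}-\bar\ell_j|\le C\big(X_j+Y(z,\tau_j)\big).
\]
Summing these inequalities shows that $\sum_jX_j+\sup_j|\bar\ell_j-\bar\ell|\le CZ^{1/2}$ as long as the procedure runs. For small $Z$, we thus have $|\bar\ell_j-\bar\ell|\le1$ and $Z(z,\tau_j,\bar\ell_j)\le\eps_1$ at each step, and the procedure never stops.

\emph{Step 3: Pointwise bounds.} Let $j$ be the first index with $d_{\tau_j}(t,x)\le\delta$. It exists because $\DD(t)$ is integrable. We apply Lemma \ref{lem.light} after rescaling at $(z,\tau_j)$, at the central time. It shows that $|\ell(t)-\bar\ell|\le2$ in $B=B_{\tau_j}(x)$, and that the mean $v_B$ of $v(t)$ over $B$ satisfies $|v_B|\le C/\tau_j$. Moreover, $\|\na v\|_{L^2(B)}\le C\tau_j^{-1/2}$. Splitting the Riesz potential at a radius $\tau\le\tau_j$, as in \cite{Hed72}, we find at Lebesgue points that
\[
  |v(t,x)-v_B|\le C\int_B\frac{|\na v(t,x')|}{|x-x'|^2}dx'\le C\big(\tau\MM(t,x)+\tau^{-1}\big).
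\]
The choice $\tau=\min\{\tau_j,\MM^{-1/2}\}$ gives $|v|^4\le C(\tau_j^{-4}+\MM^2)$. If $j\ge1$, then $d_{2\tau_{j-1}}(t,x)>\delta$, and hence $\tau_j^{-4}\le Cy_{\tau_{j-1}}(t,x)$. In all cases,
\[
  |v|^4\le C\Big(1+\sum_iy_{\tau_i}+\MM^2\Big).
\]
We integrate over $A$ and use Lemma \ref{lem.sum}.
\end{proof}

\subsection{Decay of the dissipation}

\begin{lemma}\label{lem.D}
For every $\eps'>0$, we have $\int_{Q_{1/4}}\DD\le\eps'Z$, provided that $|\bar\ell|\le L+1$ and $Z$ is sufficiently small.
\end{lemma}

\begin{proof}
The Lipschitz function $\phi(x)=|{\mathcal G}\cap(|x|,\infty)|/|{\mathcal G}|$ equals one on $B_{1/4}$, vanishes outside $B_{1/2}$, and satisfies $|\na\phi|\le8\cdot1_A$. By Lemma \ref{lem.lei}, for a.e.\ $t_1\in(-\frac14,-\frac1{16})$,
\begin{equation}\label{4.cacc}
  c_0\int_{Q_{1/4}}\DD\le\int_{B_1}H(t_1)dx+8\int_{-1/4}^{1/4}\int_A|\FF|dxdt .
\end{equation}
Wherever $|\ell-\bar\ell|\le2$, we have
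\[
  H\le C(|v|^2+|g|^2+r^2),\qquad |\FF|\le C(|v|+|g|)(|v|^2+\Theta^2+r^2).
\]
Let $\lambda=Z^{1/32}\le\delta$. The times with $d(t)>\lambda$ form a set of measure at most $Z/\lambda$. Recall that $\mu\le CZ^{1/4}$ and $X^*\le CZ$.

First let $d(t)\le\lambda$, and put $N=\|(v,g)(t)\|_{L^2(B_1)}$. Lemma \ref{lem.light} and Sobolev's inequality give $\|v\|_{L^4(B_1)}^2\le C\|v\|_{H^1(B_1)}\le C(N+d^{1/2})$. By \eqref{4.l2}, for every $\eps\in(0,1)$,
\begin{equation}\label{4.good}
  \int_{B_1}(H+|\FF|)dx\le C(N^2+Nd^{1/2}+r^2)\le(C\eps+C_\eps\lambda^{1/2})d(t)+C_\eps Z^2 .
\end{equation}

Next let $d(t)>\lambda$, and put $\Lambda(t)=1+\int_{B_2}\DD(t)dx$. By Lemma \ref{lem.spheres},
\[
  \int_A|v|^2dx\le\int_A\min\{1,|U|\}(1+|v|^2)dx\le C\mu^{1/2}\Lambda^{1/2}.
\]
Let $u=\psi(\ell-\bar\ell)$, where $\psi\in C_0^\infty(-3,3)$ and $\psi(y)=y$ for $|y|\le2$. Then $|u|\le C\min\{1,|U|\}$, $|\na^2u|\le C\Theta^2$, and $\na u=g$ a.e.\ in $A$. Interpolation in $B_{3/4}$ gives
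\[
  \int_A|g|^2dx\le C\|u\|_{L^2}\big(\|u\|_{L^2}+\|\na^2u\|_{L^2}\big)\le C\mu^{1/2}\Lambda^{1/2}.
\]
Thus $\int_A|\FF|dx\le C\mu^{1/4}\Lambda$. These times contribute at most $CZ^{1/16}(Z/\lambda+Z)\le C\lambda Z$ to \eqref{4.cacc}.

Finally, we average \eqref{4.cacc} over the times $t_1$ with $d(t_1)\le\lambda$, which form a set of measure at least $1/8$. Using \eqref{4.good}, we obtain
\[
  \int_{Q_{1/4}}\DD\le\big(C\eps+C_\eps(\lambda^{1/2}+Z)\big)Z .
\]
We choose first $\eps$ and then $Z$ small.
\end{proof}

\subsection{Proof of Proposition \ref{prop.eps}}

\emph{Step 1: Iteration.} Consider any cylinder and reference value with $|\bar\ell|\le L+1$ and small $Z$. By Lemmas \ref{lem.X} and \ref{lem.D},
\[
  X(0,\theta,\bar\ell')\le\tfrac12\theta^{1/2}X+C_1(D+r^2),\qquad D(0,\theta)\le\eps'Z/\theta,
\]
where we may assume that $C_1\ge1$. Let $K=2C_1\theta^{-1/2}$. If $\eps'$ and $Z$ are small, the quantity $X+KD+r$ is therefore reduced by the factor $\theta^{1/2}$ in passing from scale $1$ to scale $\theta$.

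Under the assumptions of the proposition, Lemma \ref{lem.mu} gives $\mu\le C\eps_0^{1/4}$. Since $q\le\min\{1,|U|^2\}+C\Theta^2$, it follows from \eqref{4.sub} that $Z(z,\frac14,\bar\ell)\le C\eps_0^{1/8}$ for all $z\in Q_{1/2}$. By induction, there are values $\bar\ell_j(z)$, with $\bar\ell_0=\bar\ell$ and $|\bar\ell_j-\bar\ell|\le1$, such that
\begin{equation}\label{4.dec}
  Z(z,\tau_j,\bar\ell_j(z))+|\bar\ell_{j+1}(z)-\bar\ell_j(z)|\le C\eps_0^{1/8}\tau_j^{1/2}\quad\mbox{for all }j\ge0 .
\end{equation}

\emph{Step 2: H\"older continuity.} The limit of $\bar\ell_j(z)$ exists. It equals $\ell(z)$ for a.e.\ $z$, because the mean of $q$ over $Q_{\tau_j}(z)$ tends to zero. Let $z,z'\in Q_{1/4}$ have parabolic distance at most $\tau_j/2$. Consider the first components of $\widetilde U$ for $(z,\tau_j)$ and for $(z',\tau_j)$. Their difference equals $\bar\ell_j(z')-\bar\ell_j(z)$, up to an error bounded by $C$ times the sum of the two functions $q$. Testing with a bump function supported in $Q_{\tau_j/2}(z)$ and using \eqref{4.dec}, we obtain $|\bar\ell_j(z)-\bar\ell_j(z')|\le C\tau_j^{1/2}$. Hence $|\ell(z)-\ell(z')|\le C\tau_j^{1/2}$, which is the H\"older bound.

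\emph{Step 3: The $L^6$ bound.} Let $z=(t,x)\in Q_{1/8}$ and $\tau=\tau_j$ with $j\ge1$. Let $\bar v$ and $\bar g$ be the means of $v(t)$ and $g(t)$ over $B_\tau(x)$, and write $\MM=\MM(z)$. Step 2 and the divergence theorem give $|\bar g|\le C\tau^{-1/2}$. After rescaling at $(z,\tau)$, Step 2 and Poincar\'e's inequality show that, at the central time,
\[
  \|U-(0,\tau\bar v)\|_{L^1(B_1)}\le C(\tau^{1/2}+\tau^2\MM).
\]
In these variables, $\mu$ is small by Lemma \ref{lem.mu}, and $X^*\le C\tau^{1/2}$ by Lemma \ref{lem.X} and \eqref{4.dec}. Suppose that $\tau^{1/2}+\tau^{3/2}\MM\le\delta'$ for a small constant $\delta'$. Then the smallness of $\mu$ forces $\tau|\bar v|\le1$. Thus $F$ takes the value $(0,e^{\bar\ell_j}\tau\bar v)$ at $U=(0,\tau\bar v)$. Since $F$ is Lipschitz in $U$, the bound for $X^*$ yields $\tau|\bar v|\le C(\tau^{1/2}+\tau^2\MM)$.

At Lebesgue points, $|v(z)-\bar v|+|g(z)-\bar g|\le C\tau\MM$. Altogether, $|v(z)|+|g(z)|\le C(\tau^{-1/2}+\tau\MM)\le C\tau^{-1/2}$. Taking the largest admissible $\tau_j$, we conclude that $|v|+|g|\le C(1+\MM^{1/3})$. This function belongs to $L^6(Q_{1/8})$, with norm at most $C$. \qed

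\section{Limit $\sigma\to0$}\label{sec.lim}

\subsection{Convergence to a weak solution}

Let $\sigma_k\to0$. We truncate $\rho^0$ to the interval $[\sigma_k,1/\sigma_k]$ and mollify it at a sufficiently small scale, obtaining $\rho_k^0$. We then choose a trigonometric polynomial $w_k^0$ such that $(\rho_k^0)^{1/2}v_k^0\to(\rho^0)^{1/2}v^0$ in $L^2(\Omega)$. By \eqref{1.ic}, the initial entropies are bounded. Let $(\rho_k,v_k)$ be the solutions from Proposition \ref{prop.ex}, and let $(\rho,v)$ be a limit given by Lemma \ref{lem.comp}. It attains the initial data. We may assume that $\DD_k\,dxdt$ converges vaguely to a measure $\mm$ on $[0,\infty)\times\Omega$. This measure is finite, and $\DD\,dxdt\le\mm$ by lower semicontinuity.

To pass to the limit in the momentum equation, we use \eqref{3.chain} with $G=\chi(\rho)\varphi(v)$, where $\varphi(v)=v_i\zeta_2(v/\Lambda)$ and $\Lambda>1$. By Lemma \ref{lem.comp}, $\chi(\rho_k)\Sigma_k$ converges weakly and $\na\chi(\rho_k)$ converges strongly in $L^2(\Omega_T)$. The drag term is bounded by $(\sigma_k\omega_k)^{1/4}\DD_k^{3/4}$ and vanishes in the limit. Hence all terms converge, except for the one containing $\na^2\varphi$, whose $L^1$ norm is at most $C(\chi)/\Lambda$. Letting $k\to\infty$ and then $\Lambda\to\infty$, we find that
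\[
  \pa_t(\chi\rho v)+\diver\big(\chi(\rho v\otimes v-\Sigma)\big)+\chi\na p=-\rho\chi'(\rho)\big(\rho v\diver v+\Sigma g\big).
\]
Since $\rho|v||\na v|+|\Sigma||g|\le CH^{1/2}\DD^{1/2}$ is integrable, we can take $\chi=\chi_j$ and let $j\to\infty$. Thus $(\rho,v)$ is a weak solution of \eqref{1.mass}--\eqref{1.mom}.

\subsection{A criterion for regular points}

\begin{lemma}\label{lem.reg}
Let $z_0=(t_0,x_0)$, $r\le\eps_0(L)$, and $t_0>9r^2$. Assume that for infinitely many $k$, there are $t_k$ and $\bar\ell_k$ with $|t_k-t_0|<r^2$ and $|\bar\ell_k|\le L$ such that
\[
  \frac1r\int_{Q_{3r}(z_0)}\DD_k\le\eps_0,\qquad
  \frac1{r^3}\int_{B_r(x_0)}\min\big\{1,|\ell_k-\bar\ell_k|^2+r^2|v_k|^2\big\}(t_k)dx\le\eps_0 .
\]
Then $z_0\in\RR$, and $|\ell|\le L+1$ near $z_0$.
\end{lemma}

\begin{proof}
The bounds of Proposition \ref{prop.eps} pass to the limit. Thus, near $z_0$, we have $|\ell|\le L+1$, $\rho$ is H\"older continuous, and $m=\rho v$ and $n=\na\rho$ belong to $L^6$ and have gradients in $L^2$. With $b(\rho)=\kappa\rho^{s-1}$, the equations become
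\[
  \pa_tn=-\na\diver m,\qquad \pa_tm=c\Delta m+c\na\diver m+\na(b(\rho)\diver n)+\diver N,
\]
where $N$ is a smooth function of $(\rho,m,n)$ with $|N|\le C(1+|m|^2+|n|^2)$. Let $u=m+\eps n$ and $\widetilde b=b(\rho)-\eps(2c-\eps)$, where $\eps\in(0,c)$ is so small that $b_0:=\widetilde b(z_0)>0$. Since $\Delta n=\na\diver n$,
\[
  \pa_tn=\eps\Delta n-\na\diver u,\qquad
  \pa_tu=c\Delta u+(c-\eps)\na\diver u+\na(\widetilde b\diver n)+\diver N .
\]
For the unknown $V=(u,\sqrt{b_0}\,n)$, the cross terms in the associated quadratic form cancel at $z_0$. Hence, near $z_0$, $V$ solves a system $\pa_tV-\diver({\mathcal A}(\rho)\na V)=\diver\widetilde N$ with uniformly positive definite, H\"older continuous coefficients.

For weak solutions of such systems, the following interior results are classical \cite{DoKi11,Schl96}. If $\widetilde N\in L^p$ with $2\le p<\infty$, then $\na V\in L^p$. Consequently, $V\in L^{5p/(5-p)}$ if $p<5$, and $V$ is H\"older continuous if $p>5$. If $\widetilde N$ is H\"older continuous, then so is $\na V$.

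Starting from $V\in L^6$, we obtain successively $V\in L^{15/2}$, $V\in L^{15}$, and the H\"older continuity of $V$ and $\na V$. Suppose that $\na^iV$ is H\"older continuous for all $i\le j$. Then so is $\na^j\rho$, and $\na^jV$ solves a system of the same type with H\"older continuous data, as one sees by using difference quotients. Hence $\na^{j+1}V$ is H\"older continuous. The time derivatives are given by the equations.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}

We use repeatedly that $\limsup_k\int_K\DD_k\le\mm(K)$ for compact sets $K$.

\emph{Proof of} (i). Fix $t>0$. Along a subsequence, $\rho_k|v_k|^2(t)dx$ converges weakly to a finite measure ${\mathfrak e}$ on $\Omega$. Define the finite measure ${\mathfrak n}(B)={\mathfrak e}(B)+\mm([0,\infty)\times B)$. By Vitali's covering lemma, ${\mathfrak n}(B_r(x))/r\to0$ as $r\to0$ for all $x$ outside a set of dimension at most one.

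Since $\sqrt{\rho(t)}\in H^1(\Omega)$, for all $x$ outside another set of dimension at most one there is $\bar\rho\in[0,\infty)$ such that $r^{-3}\int_{B_r(x)}|\sqrt{\rho(t)}-\sqrt{\bar\rho}|^2\to0$; see \cite[Secs.~4.7--4.8]{EvGa92}. If $\bar\rho=0$, then $(t,x)$ is a vacuum point. If $\bar\rho>0$, we use the inequality
\[
  \min\{1,|\ell_k-\log\bar\rho|^2+r^2|v_k|^2\}\le C(\bar\rho)\big(|\rho_k-\bar\rho|+r^2\rho_k|v_k|^2\big)
\]
and the convergence $\rho_k(t)\to\rho(t)$ in $L^1(\Omega)$. They show that Lemma \ref{lem.reg} applies with $t_k=t$ and small $r$. The statement about the mass follows because $\rho(t)=0$ at almost all vacuum points.

\emph{Proof of} (ii). For a.e.\ $t$, we have $\mm([t-r^2,t+r^2]\times\Omega)=O(r^2)$, $\DD(t)\in L^1(\Omega)$, and $(\rho_k,v_k)(t)\to(\rho,v)(t)$ a.e.\ in $\{\rho(t)>0\}$. Then $\rho(t)^{s/4}\in W^{1,4}(\Omega)$, so $\rho(t)$ is continuous. If $\rho(t,x)>0$, then $v(t)$ belongs to $H^1\subset L^6$ near $x$, and $r^{-1}\int_{B_r(x)}|v(t)|^2\le Cr$. By dominated convergence, Lemma \ref{lem.reg} applies with $t_k=t$ and small $r$.

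\emph{Proof of} (iii). Let $|\ell|\le L$ in ${\mathcal O}$. Let $z_0\in{\mathcal O}$ satisfy $\mm(Q_r(z_0))\le\eps^4r$ for all small $r$, where $\eps=\eps(L)$ is small. We show that $z_0\in\RR$.

Rescale the limit solution at $(z_0,r)$ with small $r\le\eps$, so that $\int_{-1}^1d(t)dt\le\eps^4$. Set
\[
  \bar v(t)=\frac{\int\rho v\eta\,dx}{\int\rho\eta\,dx},\qquad V(r)=\sup_{|t|<1}|\bar v(t)|<\infty .
\]
Then $\|v-\bar v\|_{L^2(B_1)}\le Cd^{1/2}$, and the equations give
\[
  \bar v'\int\rho\eta\,dx=\int\big(\rho(v-\bar v)\otimes v-\Sigma+r^2p\,\I\big)\na\eta\,dx .
\]
Hence the oscillation of $\bar v$ over $(-1,1)$ is at most $C\eps^2(1+V(r))$. The corresponding mean at scale $r/2$ differs from $\bar v/2$ by at most $Cd^{1/2}$, and $d\le C\eps^4$ at some time in $(-\frac14,\frac14)$. Therefore,
\[
  V(r/2)\le\tfrac12V(r)+C\eps^2\big(1+V(r/2)\big).
\]
For small $\eps$, iteration gives $V(r)\le C\eps^2$ for arbitrarily small $r$.

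For such an $r$, choose a time $t_1$ with $d(t_1)\le C\eps^4$ at which $(\rho_k,v_k)$ converges a.e.\ in $B_1$. At this time, $\|v\|_{L^2(B_1)}\le C\eps^2$, and the oscillation of $\ell$ in $B_1$ is at most $C\eps$. Lemma \ref{lem.reg} shows that $z_0\in\RR$.

Thus $\limsup_{r\to0}\mm(Q_r(z))/r\ge\eps^4$ at every $z\in{\mathcal O}\setminus\RR$. Vitali's covering lemma yields ${\mathcal H}^1_{\rm par}({\mathcal O}\setminus\RR)\le C\eps^{-4}\mm({\mathcal O})<\infty$.

\emph{Proof of} (iv). Let $L=|\log\rho_*|$, and let $r$ and $\beta\le r^2$ be small. Since $\mm$ is finite, there is $T^*$ such that, for each $t_0>T^*$,
\[
  \int_{t_0-9r^2}^{t_0+9r^2}\int_\Omega\DD_k\,dxdt\le\beta\quad\mbox{for all large }k .
\]
Choose $t_k$ with $|t_k-t_0|<r^2$ and $\int_\Omega\DD_k(t_k)dx\le\beta/r^2$. By Morrey's inequality, $\rho_k(t_k)^{s/4}$ has oscillation at most $C(\beta/r^2)^{1/4}$. As $\int_\Omega\rho_kdx\to\rho_*$, the function $\ell_k(t_k)$ is uniformly close to $\log\rho_*$ if $\beta/r^2$ is small. Then $\|v_k(t_k)\|_{H^1(\Omega)}\le C$ with $C$ independent of $r$, so $r^{-1}\int_{B_r(x_0)}|v_k(t_k)|^2dx\le Cr$ for all $x_0$. We choose first $r$ and then $\beta$ small. By Lemma \ref{lem.reg}, the solution is smooth and $|\ell|\le L+1$ in $(T^*,\infty)\times\Omega$.

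For $t>T^*$, inequality \eqref{2.lei} holds classically with $\sigma=0$. Mass and momentum are conserved, and $\int_\Omega\rho w\,dx=\rho_*v_*$. Thus $\int_\Omega Hdx$ differs by a constant from
\[
  {\mathcal H}=\int_\Omega\Big(\frac\rho2|w-v_*|^2+\frac12(c^2\rho+a)|g|^2+h(\rho)-h(\rho_*)-h'(\rho_*)(\rho-\rho_*)\Big)dx .
\]
This quantity is comparable to $\|\rho-\rho_*\|_{H^1}^2+\|v-v_*\|_{L^2}^2$. By Poincar\'e's inequality, ${\mathcal H}\le C\int_\Omega(\DD+\rho^\gamma|g|^2)dx$. Hence ${\mathcal H}$ decays exponentially, which completes the proof. \qed

\section{Remarks}\label{sec.rem}

\begin{remark}[Class of solutions]\rm
Theorem \ref{thm.main} holds for every limit of solutions given by Proposition \ref{prop.ex} with the data chosen in Section \ref{sec.lim}. As in the incompressible theory, where one works with suitable weak solutions, we make no claim about arbitrary weak solutions, and we do not prove uniqueness.
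\end{remark}

\begin{remark}[Size of the singular set]\rm
The dimension in (iii) is that of \cite{CKN82}, but we obtain finite measure instead of zero measure. The reason is that our criterion involves the measure $\mm$, which may have a singular part. It cannot simply be replaced by $\DD\,dxdt$, because we have the local entropy inequality only for $\sigma>0$.
\end{remark}

\begin{remark}[Vacuum]\rm
We do not estimate the size of the vacuum set for $t\le T^*$, nor the regularity of the solution at its boundary. The theorem shows that the exceptional points outside the vacuum are few, and that the vacuum itself does not persist.
\end{remark}

\end{document}
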